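\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}\ }

\begin{document}

\title[Thermostated Boltzmann equation with large deformation]{The thermostated
Boltzmann equation with deformation of arbitrary strength}
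\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady states with prescribed energy of the thermostated Boltzmann
equation with a linear deformation force and angular cutoff, without any
smallness assumption on the force. For hard potentials a steady state always
exists and has stretched exponential moments, but we show by an example that it
need not be unique. For Maxwell molecules the steady state is always unique, but
it need not exist. We give a necessary and sufficient condition for existence,
under which the steady state also describes the large time behavior of all
centered homogeneous solutions of finite, nonzero energy. The condition holds at
every strength for normal deformation matrices and fails for strong simple
shear. In particular, strong uniform shear flow has no self-similar profile of
finite, nonzero temperature.
\end{abstract}

\maketitle

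\section{Introduction}

Homoenergetic solutions of the Boltzmann equation, which go back to Galkin
\cite{G} and Truesdell \cite{T}, describe a gas that is sheared, stretched or
compressed uniformly in space. The deformation does work on the gas. When a
friction force is added to remove this work, see \cite[Chapter 3]{GS}, one
arrives at the steady problem
\begin{equation}\label{st}
-\beta\na_v\cdot(vG)-\al\na_v\cdot(AvG)=Q(G,G),\qquad
\int_{\R^3}[1,v,|v|^2]\,G\,dv=[1,0,3].
\end{equation}
The real $3\times3$ matrix $A$ and the strength $\al>0$ are given, while $G\ge0$
and $\beta\in\R$ are unknown. Duan and Liu \cite{DL} solved \eqref{st} for small
$\al$. Our purpose is to treat all $\al>0$.

The collision operator $Q$ has the rule
$v'=v+[(v_*-v)\cdot\om]\om$, $v_*'=v_*-[(v_*-v)\cdot\om]\om$, and the kernel is
that of \cite{DL}:
\begin{equation}\label{ker}
B=|v-v_*|^\ga B_0(\cos\theta),\quad \cos\theta=\om\cdot\frac{v-v_*}{|v-v_*|},\quad
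0\le\ga\le1,\quad 0\le B_0\le C|\cos\theta|.
\end{equation}
We normalize $\int_{\S^2}B_0\,d\om=1$ and write
\[
S=-\al A,\qquad M=\beta I-S.
\]
By a \emph{steady state} we mean a probability measure $G$ with mean $0$ and
energy $\int|v|^2dG=3$ such that, with $\beta=\frac13\int v\cdot Sv\,dG$,
\begin{equation}\label{weak}
\int Mv\cdot\na\psi\,dG=\frac12\iiint
B\,[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)]\,d\om\,dG(v)\,dG(v_*)
\end{equation}
for all $\psi\in C_c^1(\R^3)$. Note that $|\beta|\le\|S\|$. Every steady state
has a density by Lemma \ref{ac}.

Our first two results concern hard potentials.

\begin{theorem}\label{hard}
Let $0<\ga\le1$. For every $A$ and every $\al>0$ there is an even steady state
$G\in L^1(\R^3)$ such that
\begin{equation}\label{mom}
\Big(\int|v|^{2n}G\,dv\Big)^{\frac{\ga}{2n}}\le C(1+\al\|A\|)\,n,\qquad n=1,2,\dots,
\end{equation}
where $C$ depends only on $B_0$. In particular $\int e^{a|v|^\ga}G\,dv<\infty$
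for some $a>0$.
\end{theorem}

\begin{theorem}\label{nonu}
There are an angular kernel $B_0$ as in \eqref{ker} and $\ga_0>0$ with the
following property. For every $\ga\in(0,\ga_0)$ there are $A$ and $\al>0$ for
which at least two even steady states satisfy \eqref{mom}.
\end{theorem}

To state the results for Maxwell molecules we need a linear operator. For
$k\in\R^3\setminus\{0\}$ put $k^-=(k\cdot\om)\om$, $k^+=k-k^-$, and let
$\lag\cdot\rag$ be the average with respect to $B_0(\om\cdot k/|k|)\,d\om$. Set
\[
U=|k^-|^2/|k|^2,\qquad V=1-U,\qquad b=3\lag UV\rag\in(0,3/4].
\]
For a collision frequency $\nu>0$ define
\[
\CJ F=\lag F(k^+)+F(k^-)\rag,\qquad \CL_\nu F=S^Tk\cdot\na F+\nu(\CJ F-F),
\]
and, for $p>0$,
\[
\la(p,\nu)=\lim_{t\to\infty}\frac1t\log\sup_{|k|=1}\big(e^{t\CL_\nu}|\cdot|^p\big)(k),
\qquad \beta_*(\nu)=\tfrac12\la(2,\nu).
\]
The function $\la$ is convex in $p$, and $\beta_*$ is computed in Lemma
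\ref{quad}. The relevant condition is
\begin{equation}\tag{K$_\nu$}
\la(p,\nu)<p\,\beta_*(\nu)\quad\text{for some }p>2.
\end{equation}

\begin{theorem}\label{max}
Let $\ga=0$, and let $A$ and $\al>0$ be arbitrary. A steady state exists if and
only if {\rm(K$_1$)} holds. It is then unique and even, and $\beta=\beta_*(1)$.
Unless $A+A^T$ is a scalar matrix, its density is not $C^\infty$ in any
neighborhood of $v=0$.
\end{theorem}

\begin{theorem}\label{ex}
Let $\ga=0$ and let $B_0$ be any kernel as in \eqref{ker}.
\begin{itemize}
\item[(i)] If $AA^T=A^TA$, the steady state exists for every $\al>0$.
\item[(ii)] If an eigenvalue of $A$ with minimal real part has a nontrivial
Jordan block, there is no steady state for large $\al$. For simple shear,
$A=e_1\otimes e_2$, there is none for $\al\ge(96/b)^2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{dyn}
Let $\ga=0$, assume {\rm(K$_1$)}, and let $G_{st}$ be the steady state. Let
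$G(t)$ solve
\begin{equation}\label{ust}
\partial_tG-\na_v\cdot(MvG)=Q(G,G),\qquad \beta=\beta_*(1),
\end{equation}
where $G(0)$ is a probability measure with mean $0$ and finite, nonzero energy.
Then there is $s>0$ such that $G(t)$ converges weakly to $s^{-3}G_{st}(v/s)$ as
$t\to\infty$.
\end{theorem}

Thus the existence part of \cite[Theorem 1.1]{DL} extends to all $\al$ and all
$A$ exactly when $\ga>0$, and the uniqueness part extends when $\ga=0$ but not in
general. That theorem is stated with one threshold $\al_0$ for derivatives of
all orders. Theorem \ref{max} shows that, for $\ga=0$, the threshold must depend
on the order, and for this reason we work with $L^1$ densities. The exponent
$\ga$ in Theorem \ref{hard} is optimal, see Remark \ref{tail}. We do not decide
whether uniqueness can fail for hard spheres, $\ga=1$, and we do not consider
spatially inhomogeneous perturbations.

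We now discuss earlier work. For $\ga=0$, steady states are the profiles of the
self-similar solutions $e^{-3\beta t}G(e^{-\beta t}v)$ of the equation without
thermostat. James, Nota and Vel\'azquez \cite{JNV} constructed them for small
deformation, and gave in \cite[Section 5.1.1]{JNV} a sufficient condition for a
general shear rate. Bobylev, Nota and Vel\'azquez \cite{BNV} proved uniqueness
and self-similar asymptotics for small $\al$ and data with a moment of order
$p>2$. Explicit smallness bounds are due to Bobylev \cite{Bo21}, the non-cutoff
case to Kepka \cite{K}, and regularity and inhomogeneous stability under small
shear to Duan, Liu and Shen \cite{DL2,DLS}. For large deformation we know of
three kinds of results: steady states of the linear Rayleigh--Boltzmann equation
\cite{MNV}, formal asymptotics for soft potentials \cite{NV}, and the Cauchy
theory of \cite{LPZ}, which also surveys the subject. None of them concerns
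\eqref{st}. In the physics literature, the divergence of fourth moments under
strong shear was found in \cite{SGBD}, and a singularity at $v=0$ was found for
the BGK model in \cite{SB}.

Let us describe the proofs and the ideas that they borrow. Theorem \ref{hard}
combines a fixed point argument with moment inequalities, as was done for
granular gases in \cite{GPV,BGP}. The sufficiency of (K$_1$) uses the pointwise
Lipschitz estimate in Fourier variables of \cite{BCG,BNV}. The condition itself
is a direction-dependent version of the spectral condition of \cite{BCG} and of
the nondegeneracy condition for branching random walks \cite{Bi,DuLi}; see
\cite{BL,BKM} for scalar kinetic models. To prove necessity, including the
critical case, we build a supermartingale from the steady state and improve a
hitting estimate by submultiplicativity.

Theorem \ref{nonu} rests on a different mechanism. For small $\ga$, particles
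with $\ga\log|v|\approx x$ behave like Maxwell molecules with collision frequency
$e^x$. We choose $S$ so that $\beta_*$ has two separated humps as a function of
$x$. The energy can then sit either in the bulk of the gas or in a thin
population of fast particles. Along a continuous branch of solutions the bulk
would have to cool while the energy increases, and this is incompatible with
uniqueness. The test functions we use are in the spirit of the geometric optics
limit for reaction-diffusion equations \cite{ES}.

Sections \ref{s2} and \ref{s3} treat the steady problem for hard potentials and
for Maxwell molecules, and Section \ref{s4} treats the unsteady problem. The
appendix, Section \ref{s5}, is independent of them and contains the basic facts
on $\CL_\nu$ and $Q$.

\medskip
\noindent{\it Notations.} We write $m_s=\int|v|^sdG$, $\hat v=v/|v|$, and
$q_Y(k)=k\cdot Yk$ for a symmetric matrix $Y$. The operator and Hilbert--Schmidt
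norms are $\|\cdot\|$ and $\|\cdot\|_2$. The positive constants $c$ and $C$ may
change from line to line. By truncation, \eqref{weak} holds whenever
$|\psi|+|v||\na\psi|\le C(1+|v|)^s$ and $m_{s+\ga}<\infty$.

\section{Steady problem for hard potentials}\label{s2}

\subsection{Moments and existence}
For $\eps\ge0$ let $\Theta_\eps(r)=\min\{r^\ga,1/\eps\}$, and let $Q_\eps$ be the
collision operator with kernel $\Theta_\eps(|v-v_*|)B_0$, so that $Q_0=Q$. If $G$
is an even probability measure, then
$\int\Theta_\eps(|v-v_*|)\,dG(v_*)\ge\frac12\Theta_\eps(|v|)$, because
$\max_\pm|v\pm v_*|\ge|v|$. Lemma \ref{pov} and
$|v-v_*|^\ga\le|v|^\ga+|v_*|^\ga$ therefore give, for integers $n\ge2$,
\begin{equation}\label{povz}
\int|v|^{2n}Q_\eps(G,G)\le-\ka\int\Theta_\eps(|v|)|v|^{2n}dG
+\sum_{j=1}^{n-1}\binom nj m_{2j+\ga}m_{2n-2j}.
\end{equation}

\begin{lemma}\label{apr}
An even steady state with finite moments of all orders satisfies \eqref{mom}.
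If $16\|S\|<\ka$, it also satisfies $m_4\le36/\ka$.
\end{lemma}

\begin{proof}
Let $r_n=m_{2n+\ga}/m_{2n}$. Since $m_s$ is log-convex in $s$, we have
$r_n\ge m_{2n}^{\ga/2n}\ge1$ and $m_{2j+\ga}\le r_nm_{2j}$ for $j\le n$. Take
$\psi=|v|^{2n}$ in \eqref{weak}, use \eqref{povz} and $\|M\|\le2\|S\|$, and
divide by $r_n$:
\[
\ka m_{2n}\le\frac{4n\|S\|}{r_n}m_{2n}+\sum_{j=1}^{n-1}\binom njm_{2j}m_{2n-2j}.
\]
Hence either $r_n\le8n\|S\|/\ka$ or
$m_{2n}\le\frac2\ka\sum_j\binom njm_{2j}m_{2n-2j}$. For $n=2$ this proves the
second assertion. Put $z_n=m_{2n}/(n!)^{2/\ga}$ and
$D=(8e(1+\|S\|)/\ka)^{2/\ga}$. Then $z_1\le D$ and
$z_n\le\max\{D^n,\frac2\ka\sum_jz_jz_{n-j}\}$. By induction,
$z_n\le D^n(2/\ka)^{n-1}\mathsf C_{n-1}$, where $\mathsf C_n\le4^n$ are the
Catalan numbers. This gives \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Let $\eps>0$ be small and let $G$ be an even probability measure of energy $3$.
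Then $G+\eps Q_\eps(G,G)$ has the same properties. Let $\Pi_\eps G$ be its image
under $R=\rho(I+\eps S)$, where $\rho=1+O(\eps)$ is chosen to restore the energy
$3$. For $1\le\ell\le1/\eps$ and $1\le j\le n-1$,
\[
\int\Theta_\eps(|v|)|v|^{2n}dG\ge\ell\,(m_{2n}-\ell^{2n/\ga}),\qquad
m_{2j+\ga}m_{2n-2j}\le m_2m_{2n-2+\ga}\le3m_{2n}.
\]
Choose $\ell=\ell_n$ large and then $\eps\le\eps_n$ small. By \eqref{povz},
\[
m_{2n}(\Pi_\eps G)\le(1+C_n\eps)\big\{(1+(C_n-\ka\ell)\eps)m_{2n}
+\eps\ell^{1+2n/\ga}\big\}\le(1-\eps)m_{2n}+\eps K_n,
\]
where $K_n\ge3^n$ does not depend on $\eps$.

Fix $N\ge2$ and $\eps\le\min\{1/N,\eps_2,\dots,\eps_N\}$. The even probability
measures with $m_2=3$ and $m_{2n}\le K_n$ for $2\le n\le N$ form a nonempty,
convex, weakly compact set, which $\Pi_\eps$ maps continuously into itself. The
Schauder--Tychonoff theorem gives a fixed point $G_N$. For $\psi\in C^1_c$,
\[
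\int\frac{\psi(Rv)-\psi(v)}{\eps}\,dG_N+\int\psi(Rv)\,Q_\eps(G_N,G_N)=0.
\]
Along a subsequence, $(1-\rho)/\eps\to\beta$ and $G_N$ converges weakly to an
even measure $G$ with $m_2=3$ and $m_{2n}\le K_n$ for all $n\ge2$. The limit of
the last identity is \eqref{weak}, and $\psi=|v|^2$ identifies $\beta$. Lemmas
\ref{ac} and \ref{apr} give the density and \eqref{mom}. Finally
$m_{\ga n}\le m_{2n}^{\ga/2}\le(Cn)^n$, so the series for
$\int e^{a|v|^\ga}dG$ converges for small $a$.
\end{proof}

\begin{remark}\label{tail}\rm
Let $A$ be normal with $A+A^T$ not scalar. Since $\int v\cdot Mv\,dG=0$ and $G$
has a density, $\|e^{-tM}\|=e^{\si t}$ with $\si>0$. Moreover
$|e^{-tM}v|\ge ce^{\si t}$ on a bounded set of positive $G$-measure. The first
term of \eqref{duh} gives $G(|v|\ge ce^{\si t})\ge c\exp(-Ce^{\ga\si t})$. Hence
$\int e^{a|v|^\ga}dG=\infty$ for large $a$.
\end{remark}

\subsection{The limit $\ga\to0$}
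It is now convenient to fix $S$ and vary the energy. We call $G$
\emph{admissible with parameter} $\tau>0$ if it is an even probability density
with finite moments of all orders, solves \eqref{weak} for some $\beta$, and has
$m_2=3\tau^{2/\ga}$. The dilation $v\mapsto\tau^{-1/\ga}v$ turns $G$ into a
steady state for the matrix $S/\tau$. Hence
\begin{equation}\label{momt}
|\beta|\le\|S\|,\qquad m_{2j}^{\ga/2j}\le C(\tau+\|S\|)j.
\end{equation}

In this subsection $\ga_n\to0$ and $S_n\to S$. The densities $G_n$ are admissible
for $(\ga_n,S_n)$, their parameters $\tau_n$ are bounded, and $\beta_n\to\beta$.
We write $x=x(v)=\ga_n\log|v|$ and assume that, for a fixed $\bar x\in\R$,
\begin{equation}\label{quant}
G_n(x\ge\bar x)=\ga_n.
\end{equation}
The point $\bar x$ marks the upper edge of the bulk of the gas.

A \emph{slope} is a smooth function $p:\R\to[3/2,\infty)$ which is constant on a
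neighborhood of $(-\infty,\bar x]$ and constant near $+\infty$. Given a slope,
put
\[
\Phi(x)=2\bar x+\int_{\bar x}^xp,\qquad W_n(v)=e^{\Phi(x(v))/\ga_n},\qquad
Z_n=\int W_n\,dG_n.
\]
By \eqref{quant}, and by \eqref{momt} with $2j>\sup p+2$, we have for $X\ge0$
\begin{equation}\label{Z}
Z_n\ge\ga_ne^{2\bar x/\ga_n},\qquad
\int_{x\ge X}e^xW_n\,dG_n\le e^{(C-X)/\ga_n}.
\end{equation}
Let $\rho_n$ be the law of $(x(v),\hat v)$ under $W_nG_n/Z_n$. Since $\Phi$ is
strictly increasing, \eqref{Z} shows that a subsequence of $\rho_n$ converges to
a probability measure $\rho$ with compact support in
$[\bar x,\infty)\times\S^2$. Let $\Sigma\ne\emptyset$ be the support of its first
marginal, and set
\[
H(x)=\la(p(x),e^x)-p(x)\beta,
\]
where $\la$ refers to the limit matrix $S$.

\begin{lemma}\label{hj}
We have $H=0$ on $\Sigma\setminus\{\bar x\}$. If $\bar x\in\Sigma$, then
$H(\bar x)\le0$ when $p(\bar x)\ge2$, and $H(\bar x)\ge0$ when $p(\bar x)\le2$.
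\end{lemma}

\begin{proof}
We abbreviate $p=p(x(v))$, $u=\hat v$ and $\xi=v_*/|v|$. For
$f\in C_c(\R\times\S^2)$, uniformly in $0<|w|\le2|v|$,
\begin{equation}\label{loc}
W_n(w)f(x(w),\hat w)=W_n(v)\big\{(|w|/|v|)^pf(x(v),\hat w)+o(1)\big\}.
\end{equation}
Indeed, for fixed $\eta>0$ we have $x(w)-x(v)=O(\ga_n)$ when $|w|\ge\eta|v|$.
When $|w|\le\eta|v|$, both main terms are $O(\eta^{3/2})W_n(v)$.

Fix $k\in\R^3$ and $0\le\chi\in C_c^\infty(\R)$, and use
$\psi(v)=\chi(x)W_n(v)|k\cdot u|^p$ in \eqref{weak}. Derivatives falling on
$\chi$ or $p$ carry a factor $\ga_n$, so
\[
M_nv\cdot\na\psi=W_n(v)\big\{\chi(x)M^Tk\cdot\na_k|k\cdot u|^p+o(1)\big\}.
\]
By symmetry, the collision term is the integral over $|v_*|<|v|$ without the
factor $\frac12$. There, by \eqref{loc} and \eqref{bob}, the $B_0$-average of the
bracket in \eqref{weak} is $W_n(v)\{\chi(x)I+o(1)\}$, where
\[
I=\big\lag|k^+\cdot u+k^-\cdot\xi|^p+|k^-\cdot u+k^+\cdot\xi|^p\big\rag
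-|k\cdot u|^p-|k\cdot\xi|^p.
\]
Now $|v-v_*|^{\ga_n}=e^x|u-\xi|^{\ga_n}$ and $I=O(|u-\xi|)$, so
$|u-\xi|^{\ga_n}I=I+o(1)$ uniformly. By \eqref{Z}, all these errors contribute
$o(Z_n)$.

With $d(s,t)=|s+t|^p-|s|^p-|t|^p$ we split
\[
I=(\CJ-1)|k\cdot u|^p+(\CJ-1)|k\cdot\xi|^p+I',\qquad
I'=\lag d(k^+\cdot u,k^-\cdot\xi)+d(k^-\cdot u,k^+\cdot\xi)\rag,
\]
where $\CJ$ acts on $k$. By \eqref{loc}, the second term times
$\chi(x)e^xW_n(v)$ equals, up to $o(1)W_n(v)$, the corresponding first term with
$v$ replaced by $v_*$. The two therefore combine into an integral over all pairs
$(v,v_*)$, and we obtain
\begin{equation}\label{lim}
\int\chi(x)\,(\CL_{e^x}-p\beta)|k\cdot u|^p\,d\rho_n
+\frac1{Z_n}\iint_{|v_*|<|v|}\chi(x)e^xW_n(v)\,I'\,dG_n\,dG_n\to0.
\end{equation}

If $\chi$ is supported in $(\bar x,\infty)$, the second term tends to $0$. Indeed
$\xi\to0$ uniformly when $x(v_*)\le\bar x$, so that $I'\to0$, and the remaining
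$v_*$ have mass $\ga_n$. If $\chi$ is supported where $p=p(\bar x)$, the second
term is nonnegative for $p\ge2$ and nonpositive for $p\le2$. This is because
$G_n$ is even and $d(s,t)+d(s,-t)$ has these signs by Clarkson's inequality.

Let $n\to\infty$, normalize $\chi\rho$, and shrink the support of $\chi$ to a
point $x\in\Sigma$. We obtain a probability measure $\varpi$ on $\S^2$ such that
$\Psi(k)=\int|k\cdot u|^{p(x)}d\varpi(u)$ satisfies
\[
(\CL_{e^x}-p(x)\beta)\Psi=0\quad\text{if }x>\bar x.
\]
If $x=\bar x$, the same holds with $\le0$ when $p(\bar x)\ge2$ and with $\ge0$
when $p(\bar x)\le2$. The function $\Psi\ge0$ is $C^1$ and its zero set is a
proper subspace. When the inequality $\le0$ holds, this subspace is trivial.
Otherwise, at a zero $k\ne0$ we would have $\na\Psi(k)=0$, hence $\CJ\Psi(k)=0$,
and $\Psi(\om)$ would vanish for a set of $\om$ of positive area. Lemma
\ref{lam}(ii) now gives the conclusion.
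\end{proof}

Put $\beta_c(\nu)=\inf_{p\ge2}\la(p,\nu)/p$. Condition (K$_\nu$) says that
$\beta_c(\nu)<\beta_*(\nu)$.

\begin{lemma}\label{low}
Suppose that {\rm(K$_\nu$)} holds and $\la(\frac32,\nu)>\frac32\|S\|$ for all
$\nu\ge e^{\bar x}$. Then $\beta\ge\beta_*(e^{\bar x})$, and
$\beta\ge\beta_c(\nu)$ for all $\nu\ge e^{\bar x}$.
\end{lemma}

\begin{proof}
By convexity and (K$_\nu$), we have $\la(p,\nu)\ge p\beta_*(\nu)$ for $p\le2$.
Suppose that one of the two assertions fails. Then there are $x_0\ge\bar x$ and
$p_1\ge2$ with
\[
\la(p_1,e^x)>p_1\beta\ \text{ for }x\in[\bar x,x_0],\qquad
\inf_{3/2\le p\le p_1}\{\la(p,e^{x_0})-p\beta\}>0.
\]
In the first case take $x_0=\bar x$ and $p_1=2$. In the second take
$e^{x_0}=\nu$ and $p_1$ large, noting that \eqref{cs} gives
$\la(p_1,e^x)\ge p_1\beta_c(\nu)-C$ on $[\bar x,x_0]$.

Since $\la(p,\nu)+\nu$ is nondecreasing in $\nu$, the second inequality persists
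on some interval $[x_0,x_0+\eta]$. Choose a nonincreasing slope equal to $p_1$ up
to $x_0+\eta/2$ and equal to $3/2$ from $x_0+\eta$ on. Then $H>0$ on
$[\bar x,\infty)$ and $p(\bar x)\ge2$. This contradicts Lemma \ref{hj}.
\end{proof}

\subsection{A family of deformations}
We shall use the matrices and kernels
\[
S_L=\begin{pmatrix}0&a&0\\0&-1&0\\0&\frac3{\sqrt2}(L-1)&-L\end{pmatrix},\quad L\ge1,
\qquad B_0=c_\delta|\cos\theta|\,\mathbf 1_{\cos^2\theta\le\delta}.
\]

\begin{lemma}\label{fam}
One can choose $a$, $\delta$, $L_*>1$ and $x_1<x_2$ so that the following holds
for $S=S_L$, $1\le L\le L_*$, with $h(L)=\max_{x_1\le x\le x_2}\beta_*(e^x)$.
\begin{itemize}
\item[(a)] $h(L)>0$, and the maximum is attained at neither endpoint.
\item[(b)] For all $\nu\ge e^{x_1}$, {\rm(K$_\nu$)} holds and
$\la(\frac32,\nu)>\frac32\|S\|$.
\item[(c)] If $L<L_*$, then $\beta_c(\nu)<h(L)$ for all $\nu\ge e^{x_1}$. If
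$L=L_*$, then $\beta_c(\nu)\ge h(L_*)$ for some $\nu>e^{x_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1. The matrices.}
Let $2\le a^2\le3$. The function $f(t)=\frac13\|e^{tS_L}\|_2^2$ is given by
\[
3f=1+a^2(1-e^{-t})^2+e^{-2t}+\tfrac92(e^{-t}-e^{-Lt})^2+e^{-2Lt},
\]
and $f\le4$. By Lemma \ref{quad}, $\beta_*=(z-\mu)/2$, where $\mu=b\nu$,
$\mu g(z)=1$, and $g$ is the Laplace transform of $f$. So $\beta_*$ depends on
$B_0$ and $\nu$ only through $\mu$. We have $0<z\le4\mu$, hence
$|\beta_*|\le2\mu$, and $\beta_*$ has the sign of
\[
J(\mu)=\int_0^\infty e^{-\mu t}(f-1)\,dt.
\]
For $a^2=2$ we have $|f-1|\le Ce^{-t}$ uniformly in $L$, and
\[
3\int_0^\infty(f-1)\,dt=-\frac14-\frac9{1+L}+\frac{11}{4L}\le-\frac14.
\]
We can thus fix a small $\mu_2>0$, and then $a^2>2$ close to $2$, such that
$J(\mu_2)<0$ for all $L\ge1$.

For $\mu=\sqrt L\to\infty$, dominated convergence gives
$\mu g(\mu+4\mu_2)\to13/6$. Fix $L_1>\max\{1,\mu_2^2\}$ such that
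\begin{equation}\label{L1}
\mu g(\mu+4\mu_2)\ge2\quad\text{for }L=L_1,\ \mu=\sqrt{L_1}.
\end{equation}
As $\mu\to0$ we have $\mu J(\mu)\to(a^2-2)/3>0$ and $\beta_*\to0$, uniformly in
$L$. Hence, if $\mu_1>0$ is small, the maximum $h(L)$ of $\beta_*$ over
$\mu\in[\mu_1,\mu_2]$ lies in $(0,2\mu_2]$ and is attained at neither endpoint,
for all $L\in[1,L_1]$. None of these choices depends on $B_0$. With
$e^{x_i}=\mu_i/b$ we have (a).

\step{Step 2. The kernel.}
Let $\mu\ge\mu_1$ and $L\in[1,L_1]$. The matrix $P$ of Lemma \ref{quad} satisfies
$\mu(z+2\|S\|)^{-1}I\le P\le3I$. Therefore $\zeta_\pm=q(k^\pm)/q(k)$ satisfies
$\zeta_-\le C\delta$, with $C$ independent of $B_0$. Take $\delta$ so small that
$\zeta_-<e^{-8}$. The triangle inequality for $\sqrt q$ gives
$|\sqrt{\zeta_+}-1|\le\sqrt{\zeta_-}$, hence
$\zeta_+\log\zeta_+-\zeta_++1\le(\zeta_+-1)^2\le9\zeta_-$. Lemma \ref{test} with
$R=q$ now yields (K$_\nu$), because
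\[
D=\nu q\,\lag\zeta_+\log\zeta_++\zeta_-\log\zeta_--\zeta_+-\zeta_-+1\rag
\le\nu q\,\lag\zeta_-(8+\log\zeta_-)\rag<0.
\]
Next, $U^{3/4}+V^{3/4}-1\ge(\delta^{-1/4}-1)UV$ for $U\le\delta$. Lemma
\ref{lam}(iii) gives
$\la(\frac32,\nu)\ge\frac{\mu_1}3(\delta^{-1/4}-1)-\frac32\|S\|$. This proves (b)
for small $\delta\le1/3$.

\step{Step 3. The threshold $L_*$.}
Let $\mathcal C$ be the set of $L\in[1,L_1]$ for which $\beta_c(\nu)\ge h(L)$ for
some $\nu\ge e^{x_1}$. It is closed, because $\beta_c$ is upper semicontinuous,
$h$ is continuous and positive, and
$\beta_c(\nu)\le\la(4,\nu)/4\le\|S\|-b\nu/6$.

For $L=1$ we have $3(f-1)=(1-e^{-t})\{a^2(1-e^{-t})-2(1+e^{-t})\}$. This changes
sign once, from negative to positive, at some $t_0$. So $e^{\mu t_0}J(\mu)$ is
decreasing, and $\beta_*<0$ for $\mu\ge\mu_2$. As $\beta_c<\beta_*$, we get
$1\notin\mathcal C$.

For $L=L_1$ take $\mu=\sqrt{L_1}$, $z'=\mu+2h(L_1)$ and
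$Y=\int_0^\infty e^{-z't}e^{tS}e^{tS^T}dt$. Then $SY+YS^T=z'Y-I$, and
$\mu\tr Y=3\mu g(z')\ge6$ by \eqref{L1}. By \eqref{ang}, and since
$U^2\le UV/2$ for $U\le1/3$,
\[
\nu\lag q_Y(k^+)-q_Y(k)\rag
=-\nu\lag\tfrac52UV+U^2\rag q_Y+\tfrac\nu2\lag UV\rag\tr Y\,|k|^2\ge-\mu q_Y+|k|^2.
\]
For $p\ge2$ we drop the term with $k^-$ and use the convexity of $s^{p/2}$:
\[
\CL_\nu q_Y^{p/2}\ge\tfrac p2q_Y^{p/2-1}
\big\{S^Tk\cdot\na q_Y+\nu\lag q_Y(k^+)-q_Y(k)\rag\big\}\ge p\,h(L_1)\,q_Y^{p/2}.
\]
By Lemma \ref{lam}(ii), $L_1\in\mathcal C$. Take $L_*=\min\mathcal C$. Since
$\beta_c<\beta_*\le h$ for $\nu\in[e^{x_1},e^{x_2}]$, assertion (c) follows.
\end{proof}

\subsection{Failure of uniqueness}
\begin{proof}[Proof of Theorem \ref{nonu}]
Take the kernel and the matrices of Lemma \ref{fam}. If the theorem fails for
this kernel, then, by Theorem \ref{hard} and Lemma \ref{apr}, there is a sequence
of exponents $\ga\to0$ for which each $L\in[1,L_*]$ and $\tau>0$ has exactly one
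admissible $G_{L,\tau}$. We consider only these $\ga$.

\step{Step 1. A consequence of uniqueness.}
By \eqref{momt}, Lemma \ref{ac} and uniqueness, $G_{L,\tau}$ is weakly continuous
in $\tau$. Since it has a density, $G_{L,\tau}(x\ge y)$ is continuous in $\tau$
for each $y$. This quantity tends to $0$ as $\tau\to0$.

Fix $\tau^*\ge e^{x_2}$ with $16\|S_L\|<\ka\tau^*$ for all $L\le L_*$. Lemma
\ref{apr} and the Paley--Zygmund inequality give
$G_{L,\tau^*}(x\ge x_2)\ge\ka/9$. Let $y_L$ be a point where the maximum $h(L)$
is attained, and let $\ga<\ka/9$. By the intermediate value theorem there is
$\tau'=\tau'(L,\ga)\le\tau^*$ with $G_{L,\tau'}(x\ge y_L)=\ga$. By the same
theorem,
\begin{equation}\label{mono}
\text{for each }y<y_L\text{ there is }\tau\le\tau'(L,\ga)\text{ with }
G_{L,\tau}(x\ge y)=\ga.
\end{equation}

\step{Step 2. Energy carried by the bulk.}
We claim that, for fixed $L<L_*$,
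\begin{equation}\label{up}
\limsup_{\ga\to0}\log\tau'(L,\ga)\le y_L.
\end{equation}
Take any sequence $\ga_n\to0$ along which $\beta_n$ converges, and put
$\bar x=y_L$. Lemma \ref{low} gives $\beta\ge h(L)$. By Lemma \ref{fam}(c), for
each $x\ge\bar x$ there is $p\ge2$ with $\la(p,e^x)<ph(L)$, and $p=4$ will do for
all large $x$. The inequality is open in $x$ by upper semicontinuity, and it is
preserved under convex combinations of $p$. A partition of unity therefore gives
a slope $p\ge2$ with $H<0$ on $[\bar x,\infty)$.

By Lemma \ref{hj}, $\Sigma=\{\bar x\}$. Thus, for every $\eta>0$, we have
$Z_n\le2e^{\Phi(\bar x+\eta)/\ga_n}$ for large $n$ in the subsequence. Since
$|v|^2\le W_n+e^{2\bar x/\ga_n}$, it follows that
$\limsup\ga_n\log m_2\le2\bar x$. This proves \eqref{up}.

\step{Step 3. Energy carried by the tail.}
Choose $L_n\uparrow L_*$ with $y_{L_n}\to y_*$. Then $y_*\in(x_1,x_2)$ is a
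maximum point for $h=h(L_*)$. By \eqref{up} we can choose $\ga_n\to0$ with
\begin{equation}\label{up2}
\limsup_{n\to\infty}\log\tau'(L_n,\ga_n)\le y_*.
\end{equation}
From now on $\la$ and $\beta_*$ refer to $S_{L_*}$. Since $\la(2,e^{x_2})<2h$,
there is $\si\in(0,\frac12)$ with $x_2-2\si>y_*$ such that
\[
\la(p,e^x)<ph\quad\text{for }|p-2|\le\si,\ x_2-2\si\le x\le x_2.
\]
The function $\beta_*(e^x)$ is analytic and not constant. So there is
$\bar x\in(x_1,y_*)$ with $y_*-\bar x<\si^2/4$ and $\beta_*(e^{\bar x})<h$. By
\eqref{mono}, for large $n$ there are $\tau_n\le\tau'(L_n,\ga_n)$ such that
$G_n=G_{L_n,\tau_n}$ satisfies \eqref{quant}. We may assume $\beta_n\to\beta$.
Lemmas \ref{low} and \ref{fam}(c) give $\beta\ge h$.

For each $x\in[\bar x,x_2]$, condition (K$_{e^x}$) and convexity give
$\la(p,e^x)<p\beta_*(e^x)\le ph$ for all $p>2$ close to $2$. By a partition of
unity there is a slope with $H<0$ on $[\bar x,x_2]$ and
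\[
p(\bar x)=2,\qquad p\le2+\frac{\si^2}{2(x_2-\bar x)},\qquad
p=2-\si\ \text{ on }[x_2-\si,\infty).
\]
Lemma \ref{hj} gives $\Sigma\subset(x_2,\infty)$. For $x\ge x_2$ we have
$2x-\Phi(x)=\int_{\bar x}^x(2-p)\ge\si^2/2$. Hence, for large $n$ in the
subsequence,
\[
3\tau_n^{2/\ga_n}\ge e^{\si^2/(2\ga_n)}\int_{x\ge x_2}W_n\,dG_n
\ge\frac{\ga_n}2\,e^{(2\bar x+\si^2/2)/\ga_n}.
\]
So $\liminf\log\tau_n\ge\bar x+\si^2/4>y_*$ along this subsequence, which
contradicts \eqref{up2}.
\end{proof}

\section{Steady problem for Maxwell molecules}\label{s3}

In this section and the next, $\ga=0$ and $\nu=1$, and we omit $\nu$ from the
notation. The matrix $P$ and the form $q=q_P$ are those of Lemma \ref{quad}.

\subsection{Fourier formulation}
By \eqref{bob}, the characteristic function $\phi$ of a solution of \eqref{ust},
with any fixed $\beta$, satisfies
\begin{equation}\label{fou}
\partial_t\phi+M^Tk\cdot\na\phi+\phi=\lag\phi(k^+)\phi(k^-)\rag.
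\end{equation}
Let $\ST_t$ be the positive semigroup generated by $-M^Tk\cdot\na+\CJ-1$. On
functions homogeneous of degree $p$ it equals $e^{-p\beta t}e^{t\CL}$. We use the
following facts from \cite[Section 4]{BNV}, which need no smallness. Equation
\eqref{fou} has a unique global mild solution in the class of characteristic
functions, and any two such solutions satisfy
\begin{equation}\label{lip}
|\phi(t)-\tilde\phi(t)|\le\ST_t|\phi(0)-\tilde\phi(0)|.
\end{equation}
Since the kernel is bounded, Picard iteration shows that finite moments remain
locally bounded in time. It also shows that the condition $\phi\ge0$ is
preserved. For centered data of finite energy, \eqref{bob} and Lemma \ref{quad}
show that the covariance matrix $Y(t)$ solves
\begin{equation}\label{cov}
\dot Y=-MY-YM^T-bY+\tfrac b3(\tr Y)I.
\end{equation}

For a steady state, with $z=2\beta+b$, equation \eqref{cov} gives
\[
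Y=e^{-zt}e^{tS}Ye^{tS^T}+b\int_0^te^{-zs}e^{sS}e^{sS^T}ds.
\]
The integral is bounded as $t\to\infty$. So $g(z)<\infty$, the first term tends
to $0$, and $bg(z)=1$. Thus every steady state has $\beta=\beta_*$ and $Y=P$.
From now on $\beta=\beta_*$, so that
\begin{equation}\label{MP}
\ST_tq=q,\qquad MP+PM^T=b(I-P).
\end{equation}
By convexity, (K$_1$) is equivalent to the existence of $p\in(2,3]$ and $\eta>0$
with
\begin{equation}\label{dec}
\ST_t|\cdot|^p(k)\le Ce^{-\eta t}|k|^p.
\end{equation}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{max}]
\step{Step 1. Sufficiency.}
Assume \eqref{dec} and solve \eqref{fou} with $\phi(0)=e^{-q/2}$. The solution is
centered, has covariance $P$, and has locally bounded third moments. Hence
$|\phi(s)-\phi(0)|\le C|k|^p$ for $0\le s\le1$, and \eqref{lip} gives
$|\phi(t+s)-\phi(t)|\le Ce^{-\eta t}|k|^p$. So $\phi(t)$ converges locally
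uniformly to a characteristic function $\phi_{st}\ge0$, which is stationary by
\eqref{lip}. Since $|\phi_{st}-e^{-q/2}|\le C|k|^p$, the corresponding measure is
centered with covariance $P$. It is even because $\phi_{st}$ is real.

\step{Step 2. Necessity.}
Let $\phi$ be the characteristic function of a steady state, and put
\[
w=|1-\phi|,\qquad r=q/2-w,\qquad N(k)=\lag(1-|\phi(k^+)|)\,w(k^-)\rag\ge0.
\]
We have $r>0$ for $k\ne0$, because $|e^{-is}-1+is|<s^2/2$ for $s\neq0$. Near
$k=0$, both $w$ and $1-|\phi|$ equal $q/2+o(|k|^2)$. Hence $r=o(|k|^2)$ and
$N\ge c|k|^4$ there. Also
$|\lag1-\phi(k^+)\phi(k^-)\rag|\le\CJ w-N$.

Integrate the equations for $1-\phi$ and $q$ along $k_s=e^{-sM^T}k$, take the
modulus in the first, and subtract. This gives
\[
r(k)\ge e^{-t}r(k_t)+\int_0^te^{-s}(\CJ r+N)(k_s)\,ds,
\]
and by iteration
\begin{equation}\label{super}
r\ge\ST_tr+\int_0^t\ST_sN\,ds.
\end{equation}
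Let $\mathcal G=\int_0^\infty\ST_t\,dt$ and $D_j=\{2^j\le|k|<2^{j+1}\}$. Since $N$
is bounded below on one small annulus, \eqref{super} and scale invariance give
\begin{equation}\label{green}
\mathcal G\mathbf 1_{D_j}(k)\le C2^{-2j}|k|^2,\qquad j\in\mathbb Z.
\end{equation}

We improve this bound for $j\ge0$. Write $\ST_tF(k)=e^t\E_kF(K_t)$, where $K$ is
the process of Section \ref{s5} with $S$ replaced by $-M$. Let $T_R$ be the first
time at which $|K_t|\ge R$, and set
\[
\pi(R)=\sup_{|k|=1}\E_k[e^{T_R};T_R<\infty],\qquad R\ge1.
\]
Jumps never increase $|K|$, so $|K_{T_R}|=R$. The strong Markov property and
scaling give $\pi(RR')\le\pi(R)\pi(R')$. By \eqref{super}, $e^tr(K_t)$ is a
nonnegative supermartingale. Starting it on $|k|=1/R$ and stopping it on the unit
sphere, we find
\[
\pi(R)\le\frac{\sup_{|k|=1/R}r}{\min_{|k|=1}r}=o(R^{-2}).
\]
Thus $\pi(R_0)\le\frac12R_0^{-2}$ for some power $R_0>1$ of $2$. By
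submultiplicativity, $\pi(2^j)\le C2^{-j(2+2\eps)}$ for some $\eps>0$. The strong
Markov property and \eqref{green} give
$\mathcal G\mathbf 1_{D_j}(k)\le C\pi(2^j)$ for $|k|=1$ and $j\ge0$.

Let $p=2+\eps$ and $F=\mathcal G|\cdot|^p$. Summing over all $j\in\mathbb Z$ we
get $F\le C|k|^p$. The paths without jumps give $F\ge c|k|^p$. Then
$\frac d{dt}\ST_tF=-\ST_t|\cdot|^p\le-C^{-1}\ST_tF$, and (K$_1$) follows.

\step{Step 3. Uniqueness.}
If a steady state exists, then \eqref{dec} holds by Step 2. Any two steady states
have covariance $P$, so for every $\eps>0$ their characteristic functions satisfy
$|\phi-\tilde\phi|\le\eps q+C_\eps|k|^p$. Apply \eqref{lip} and let
$t\to\infty$. We obtain $|\phi-\tilde\phi|\le\eps q$, hence $\phi=\tilde\phi$.

\step{Step 4. The singularity at the origin.}
By \eqref{MP}, $2\tr M=b(\tr P^{-1}-3)$. This is positive unless $P=I$, in which
case $A+A^T$ is scalar. Otherwise $M$ has a unit eigenvector $u\in\mathbb C^3$
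whose eigenvalue has real part $\si>0$.

Suppose that the density is smooth near $0$. Then
$\int|k|^{2m}\phi_{st}e^{-\eps|k|^2}dk$ stays bounded as $\eps\to0$, being a
multiple of the heat regularization of $(-\Delta)^mG$ at $v=0$. Since
$\phi_{st}\ge0$, the integral $I_m=\int|k|^{2m}\phi_{st}\,dk$ is finite for every
$m$. On the other hand, \eqref{fou} gives
$\phi_{st}(k)\ge e^{-t}\phi_{st}(e^{-tM^T}k)$, so
\[
I_m\ge e^{(\tr M-1)t}\int|e^{tM^T}k|^{2m}\phi_{st}\,dk
\ge e^{(2m\si-1)t}\int|k\cdot u|^{2m}\phi_{st}\,dk.
\]
For $2m\si>1$ this is impossible as $t\to\infty$.
\end{proof}

\subsection{Normal matrices and shear}
\begin{proof}[Proof of Theorem \ref{ex}]
(i) We apply Lemma \ref{test} with $R=|k|^2e^y$, where
$y=q(k)/(3|k|^2)\in(0,1)$. Let $|k|=1$, and let a dot denote $-M^Tk\cdot\na$.
Since $S$ is normal, Lemma \ref{quad} gives $P=b(bI+M+M^T)^{-1}$. By this,
\eqref{MP} and the Cauchy--Schwarz inequality,
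\[
\dot q=b(q-1),\qquad(\log|k|^2)^{\displaystyle\cdot}=b(1-k\cdot P^{-1}k)\le\dot q/q.
\]
Therefore $(\log R)^{\displaystyle\cdot}=(1-y)(\log|k|^2)^{\displaystyle\cdot}
+y\dot q/q\le\dot q/q$. With $t=UV$ and $y_\pm=y(k^\pm)$, we obtain
$D\le3\lag d\rag$, where
\[
d=t(3y-1)+Uy_-(\log U+y_--y)+Vy_+(\log V+y_+-y).
\]

Fix $U\in(0,1)$, put $x=1-y$, and denote by a bar the average over the vector $e$
in \eqref{ang}. The matrix $\tilde P=P/3$ is positive with trace $1$. Hence
\[
\overline{e\cdot\tilde Pe}=\frac x2,\qquad
\overline{(k\cdot\tilde Pe)^2}\le\frac{xy}2,\qquad
\overline{(e\cdot\tilde Pe)^2}\le\frac38x^2.
\]
By \eqref{ang},
\[
\overline{y_-}=Uy+\tfrac12Vx,\qquad
\overline{y_-^2}\le U^2y^2+3txy+\tfrac38V^2x^2,
\]
and the same holds for $y_+$ with $U$ and $V$ exchanged. From
$\log U\le-V-V^2/2$ and the symmetric bound we get
$U^2\log U+V^2\log V\le-t-t^2$. Using $U^2+V^2=1-2t$ and $U^3+V^3=1-3t$, we find
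\[
\frac{\overline d}t\le3y-1-y^2+2xy+\frac38x^2-(1+t)y+\frac x2\log t
=-t+\Big(2+t+\frac12\log t\Big)x-\frac{21}8x^2.
\]
Let $s=\sqrt t\le\frac12$. Then $t\le s/2$ and $\log s\le\mathrm es-2$, where
$\mathrm e$ is Euler's number. So the coefficient of $x$ is at most
$(\mathrm e+\frac12)s$. Maximizing over $x$,
\[
\frac{\overline d}t\le-t\Big(1-\frac2{21}\Big(\mathrm e+\frac12\Big)^2\Big)<0,
\]
because $(\mathrm e+\frac12)^2<10.4$. Thus $D<0$ and (K$_1$) holds.

(ii) The convex function $\la(p)-p\beta_*$ vanishes at $p=2$. So (K$_1$) fails as
soon as $\la(1)\le\beta_*$. Adding a multiple of $I$ to $A$ does not affect
(K$_1$). We may therefore assume that $\|e^{tS}\|$ is comparable to
$(1+\al t)^j$ for an integer $j\ge1$. Then $g(z)\ge c\al^{2j}z^{-2j-1}$, and
Lemma \ref{quad} gives $2\beta_*+b\ge c\al^{2j/(2j+1)}$.

Let $\Lambda(\zeta)=\int_0^\infty e^{-\zeta t}\|e^{tS}\|\,dt$. Expanding in the
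number of jumps and using $|k^+|+|k^-|\le\sqrt2|k|$, we get
\[
\int_0^\infty e^{-(\zeta-1)t}\sup_{|k|=1}e^{t\CL}|\cdot|\,dt
\le\sum_{i\ge0}2^{i/2}\Lambda(\zeta)^{i+1}.
\]
Hence $\la(1)\le\zeta-1$ whenever $\sqrt2\Lambda(\zeta)<1$. For $\al\ge1$ this
holds with $\zeta=C\al^{j/(j+1)}$. Since $j/(j+1)<2j/(2j+1)$, we have
$\la(1)\le\beta_*$ for large $\al$.

For simple shear, $g(z)=z^{-1}+\frac23\al^2z^{-3}$, so $z^3\ge\frac23b\al^2$.
Also $\|e^{tS}\|\le1+\al t$, so $\zeta=2\sqrt\al$ is allowed for $\al\ge2$. If
$\al\ge(96/b)^2$, then $z\ge4\sqrt\al$ and
$\la(1)\le2\sqrt\al-1\le(z-b)/2=\beta_*$.
\end{proof}

\section{Unsteady problem}\label{s4}

\begin{proof}[Proof of Theorem \ref{dyn}]
The linear flow \eqref{cov} fixes $P$. By Duhamel's formula it preserves the
order of symmetric matrices, and $Y(0)\ge0$ implies $Y(1)\ge c(\tr Y(0))P$ for a
fixed $c\in(0,\frac13)$. Suppose that $a_1P\le Y(t)\le a_2P$. Applying this
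property to $Y(t)-a_1P$ and to $a_2P-Y(t)$, we obtain bounds of the same form at
time $t+1$, with $a_2-a_1$ multiplied by $1-3c$. Since $Y(1)>0$, it follows that
$Y(t)\to s^2P$ for some $s>0$.

The function $\phi_{st}(sk)$ is a stationary solution of \eqref{fou} with
covariance $s^2P$. Given $\eps>0$, choose $t_0$ with
$|q_{Y(t_0)}-s^2q|\le\eps q$. Taylor expansion at $k=0$ and boundedness give
\[
|\phi(t_0,k)-\phi_{st}(sk)|\le\eps q+C_\eps|k|^p.
\]
By \eqref{lip}, \eqref{MP} and \eqref{dec},
$\limsup_{t\to\infty}|\phi(t,k)-\phi_{st}(sk)|\le\eps q(k)$. As $\eps$ is
arbitrary, L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Appendix}\label{s5}

We first record Bobylev's identity \cite{Bo88}. For continuous $f$,
\begin{equation}\label{bob}
\int_{\S^2}B_0(\cos\theta)f(k\cdot v')\,d\om=\lag f(k^+\cdot v+k^-\cdot v_*)\rag,
\end{equation}
and the same holds for $v_*'$ with $v$ and $v_*$ exchanged on the right. It
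follows by applying to $\om$ a reflection that exchanges the directions of $k$
and $v-v_*$.

Next, let $K_t$ be the process that moves by $\dot K=S^TK$ and, at rate $2\nu$,
jumps to $K^+$ or $K^-$ with equal probability, $\om$ being drawn according to
$B_0$. Then $e^{t\CL_\nu}F(k)=e^{\nu t}\E_kF(K_t)$.

\begin{lemma}\label{lam}
{\rm(i)} The function $\la$ is convex in $p$ and upper semicontinuous in
$(p,\nu,S)$. The sum $\la(p,\nu)+\nu$ is nondecreasing in $\nu$, and
\begin{equation}\label{cs}
\la(p,\nu')+\nu'\le\tfrac12\{\la(2p,\nu)+\nu\}+\nu'^2/\nu.
\end{equation}
{\rm(ii)} Let $0\le F\in C^1(\R^3\setminus\{0\})$ be homogeneous of degree $p$
and not identically $0$. If $\CL_\nu F\ge sF$, then $\la(p,\nu)\ge s$. If $F>0$
and $\CL_\nu F\le sF$, then $\la(p,\nu)\le s$.

\noindent{\rm(iii)} $|\la(p,\nu)-\nu\lag U^{p/2}+V^{p/2}-1\rag|\le p\|S\|$.
\end{lemma}

\begin{proof}
By homogeneity, $\si(t)=\sup_{|k|=1}e^{t\CL_\nu}|\cdot|^p$ is submultiplicative.
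So the limit defining $\la$ exists and equals $\inf_tt^{-1}\log\si(t)$.
Conditioning on the number of jumps,
\[
e^{\nu t}e^{t\CL_\nu}|\cdot|^p(k)=\sum_{j\ge0}\frac{(2\nu t)^j}{j!}
\E_k\big[|K_t|^p\,\big|\,j\text{ jumps}\big].
\]
For $|k|=1$, the conditional expectations are independent of $\nu$, continuous in
$(p,S,k)$, and at most $e^{p\|S\|t}$. This gives the semicontinuity and the
monotonicity. H\"older's inequality gives convexity. The Cauchy--Schwarz
inequality, with $\nu'^j=\nu^{j/2}(\nu'^2/\nu)^{j/2}$, gives \eqref{cs}. Part
(ii) follows from $\frac d{dt}e^{t\CL_\nu}F=e^{t\CL_\nu}\CL_\nu F$ and positivity
of the semigroup. Part (iii) is the case $F=|k|^p$.
\end{proof}

\begin{lemma}\label{quad}
For symmetric $Y$ we have $\CL_\nu q_Y=q_{Y'}$, where
$Y'=SY+YS^T-b\nu(Y-\frac13(\tr Y)I)$. Let
\[
g(z)=\frac13\int_0^\infty e^{-zt}\|e^{tS}\|_2^2\,dt.
\]
The equation $b\nu g(z)=1$ has a unique solution $z$, and
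$\beta_*(\nu)=(z-b\nu)/2$. The function $\beta_*$ is analytic in $\nu$ and
continuous in $(\nu,S)$. The matrix
$P=b\nu\int_0^\infty e^{-zt}e^{tS}e^{tS^T}dt$ is positive definite with trace
$3$, and $q=q_P$ satisfies $\CL_\nu q=2\beta_*q$.
\end{lemma}

\begin{proof}
For $|k|=1$ there is a unit vector $e\perp k$, uniformly distributed and
independent of $U$, such that
\begin{equation}\label{ang}
\begin{aligned}
q_Y(k^-)&=U\{Uq_Y(k)+2\sqrt{UV}\,k\cdot Ye+Vq_Y(e)\},\\
q_Y(k^+)&=V\{Vq_Y(k)-2\sqrt{UV}\,k\cdot Ye+Uq_Y(e)\}.
\end{aligned}
\end{equation}
The average of $q_Y(e)$ is $(\tr Y-q_Y(k))/2$, which gives the formula for $Y'$.
Let $s$ be the largest real part of an eigenvalue of $S$. Then $g=\infty$ on
$(-\infty,2s]$, while on $(2s,\infty)$ it is analytic, has negative derivative,
and decreases from $\infty$ to $0$. This defines $z$, and its regularity follows
from the implicit function theorem. Finally $SP+PS^T=zP-b\nu I$, so
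$P'=(z-b\nu)P$. Lemma \ref{lam}(ii) gives $\la(2,\nu)=z-b\nu$.
\end{proof}

\begin{lemma}\label{test}
Let $M=\beta_*(\nu)I-S$, and let $R\in C^1(\R^3\setminus\{0\})$ be positive and
homogeneous of degree $2$. Then {\rm(K$_\nu$)} holds provided that, for all
$|k|=1$,
\[
D(k):=-q\,M^Tk\cdot\na\log R
+\nu\Big\lag\sum_\pm q(k^\pm)\log\frac{R(k^\pm)}{R(k)}\Big\rag<0.
\]
\end{lemma}

\begin{proof}
The function $D$ is continuous. Since $\CL_\nu q=2\beta_*q$ and $s^2\log^2s$ is
bounded on $(0,1]$, we have, uniformly on $\S^2$,
\[
(\CL_\nu-(2+2\eps)\beta_*)(qR^\eps)=R^\eps\{\eps D+O(\eps^2)\}.
\]
Take $\eps>0$ small and apply Lemma \ref{lam}(ii).
\end{proof}

The next lemma is a simple form of Povzner's inequality; compare \cite{BGP}.

\begin{lemma}\label{pov}
There is $\ka\in(0,\frac12)$, depending only on $B_0$, such that for all
$n\ge2$,
\[
\int_{\S^2}B_0\,(|v'|^{2n}+|v_*'|^{2n})\,d\om\le(1-2\ka)(|v|^2+|v_*|^2)^n.
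\]
\end{lemma}

\begin{proof}
Normalize $|v|^2+|v_*|^2=1$. The left side is nonincreasing in $n$, and for $n=2$
it equals $1-2\int B_0|v'|^2|v_*'|^2d\om$. The last integral is continuous and
positive on the unit sphere of $\R^6$.
\end{proof}

\begin{lemma}\label{ac}
Let $0\le\ga\le1$. A probability measure $G$ of finite energy which solves
\eqref{weak} and is not a Dirac mass is absolutely continuous.
\end{lemma}

\begin{proof}
Let $Q^+$ be the image of $B\,d\om\,dG\,dG$ under $v'$. The function
$\nu_G(v)=\int|v-v_*|^\ga dG(v_*)$ is continuous, and
$c\le\nu_G\le C(1+|v|)^\ga$. Put
$\vartheta_t(v)=\exp(-\int_0^t\nu_G(e^{-sM}v)\,ds)$. Test \eqref{weak} with
$\vartheta_t(v)\psi(e^{-tM}v)$, first replacing $\nu_G$ by a smooth
approximation, and integrate in $t$. For Borel sets $E$ this gives
\begin{equation}\label{duh}
G(E)=\int_{e^{tM}E}\vartheta_t\,dG+\int_0^t\int_{e^{sM}E}\vartheta_s\,dQ^+\,ds.
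\end{equation}
In particular $G(E)\le\int_0^\infty e^{-cs}Q^+(e^{sM}E)\,ds$, with $c=1$ if
$\ga=0$.

For $v\ne v_*$, the law of $v'$ has a density with respect to area on the sphere
with diameter $[v,v_*]$. The diagonal $v=v_*$ does not contribute to $Q^+$. For
$\ga>0$ this holds because $B$ vanishes there. For $\ga=0$ we have
$Q^+(\{v\})=G(\{v\})^2$, so the largest mass $a<1$ of an atom satisfies
$a\le a^2$, and $G$ has no atoms. Consequently
\begin{equation}\label{ell}
G(E)=0\quad\text{if $E$ meets every ellipsoid in a set of zero area.}
\end{equation}

Now let $E$ be Lebesgue null, and fix $v_*$ and an ellipsoid $\Gamma$. Consider
the map $(v,\om)\mapsto v'$ on $\Gamma\times\S^2$. If $\om$ is not tangent to
$\Gamma$ at $v$, the variations of $v$ span $\om^\perp$. A variation
$e\perp\om$ of $\om$ produces the component $(v_*-v)\cdot e$ along $\om$. So the
map is a submersion outside a null set, and the preimage of $E$ is null. By
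Fubini's theorem, the set of $v$ for which $\{\om:v'\in E\}$ has positive area
satisfies the hypothesis of \eqref{ell}. Hence $Q^+(E)=0$ for every null set $E$,
and therefore $G(E)=0$.
\end{proof}

\end{document}
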